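\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\p}{\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\e}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\inter}{int}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{Non-compact inverse mean curvature flow:\\ uniqueness, and existence without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}
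\maketitle

\begin{abstract}
We prove that the inverse mean curvature flow of a non-compact convex hypersurface in $\R^{n+1}$, constructed by Choi and Daskalopoulos, is unique among all smooth properly embedded solutions, with no assumption at infinity. We also show that in the critical case of linear growth, convexity is needed only at infinity. Every mean convex entire Lipschitz graph of class $C^{1,1}_{loc}$ with a convex tangent cone at infinity has a unique smooth flow, and its maximal time is given by the same formula as in the convex case. For surfaces in $\R^3$ the tangent cone is automatically convex. In all higher dimensions, an example shows that this hypothesis cannot be dropped.
\end{abstract}

\section{Introduction}

A family of hypersurfaces $M_t=F(M^n,t)$ in $\R^{n+1}$ moves by the \emph{inverse mean curvature flow} (IMCF) if
\begin{equation}\label{imcf}
\p_tF=H^{-1}\nu,
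\end{equation}
where $\nu$ is the outward unit normal and $H>0$ is the mean curvature. We take $n\ge2$ throughout.

For closed hypersurfaces convexity is not needed. Gerhardt \cite{Ge1} and Urbas \cite{Ur} proved that every star-shaped hypersurface with $H>0$ has a unique smooth flow for all time, and Huisken and Ilmanen \cite{HI2} allowed $H\ge0$ initially. In the non-compact case the ultra-fast diffusion of $H$ lets spatial infinity act on the solution at once. Choi and Daskalopoulos \cite{CD} constructed a solution from convex initial data and computed its maximal time from the tangent cone at infinity. Their theorem leaves two questions. Is this the only solution? And how much convexity is really needed? To state our answers we fix the class of solutions.

\begin{definition}[Proper solution]
A family of closed sets $\hat M_t\subset\R^{n+1}$, $0<t<\tau$, with non-empty boundaries $M_t$, is a \emph{proper solution} if $\{(x,t):x\in\hat M_t\}$ is a relatively closed domain in $\R^{n+1}\times(0,\tau)$ with smooth boundary transversal to the time slices, and $M_t$ has $H>0$ and outward normal velocity $H^{-1}$. The sets $\hat M_t$ increase with $t$. The \emph{initial data} is $\hat M_0=\bigcap_{t>0}\hat M_t$.
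\end{definition}

\begin{definition}[Tangent cone at infinity]
The tangent cone at infinity of a non-compact closed convex set $\hat M_0$ is $\hat C_0=\bigcap_{\lambda>0}\lambda(\hat M_0-p)$, where $p\in\hat M_0$. If $\hat M_0=\epi f_0$ is the epigraph of a Lipschitz function on $\R^n$ and the limit
\begin{equation}\label{finfty}
f_\infty(x)=\lim_{\rho\to\infty}\rho^{-1}f_0(\rho x)
\end{equation}
exists for all $x$, the tangent cone is $\hat C_0=\epi f_\infty$. In both cases $\hat\Gamma_0=\hat C_0\cap\Sp^n$ is its link, and we put
\begin{equation}\label{T}
T=T(\hat M_0)=\ln|\Sp^{n-1}|-\ln P(\hat\Gamma_0).
\end{equation}
Here $P(\hat\Gamma_0)$ equals $\mathcal H^{n-1}(\p\hat\Gamma_0)$ if $\hat\Gamma_0$ has interior, and $2\mathcal H^{n-1}(\hat\Gamma_0)$ otherwise.
\end{definition}

We write $\omega(x)=\sqrt{1+|x|^2}$ in any Euclidean space. Our main result is the following.

\begin{theorem}\label{main}
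Let $\hat M_0\subset\R^{n+1}$ be a closed domain with $C^{1,1}_{loc}$ boundary $M_0$. Assume one of the following.
\begin{enumerate}[{\rm(A)}]
\item $\hat M_0$ is convex and $M_0$ is homeomorphic to $\R^n$.
\item $\hat M_0$ is the epigraph of a Lipschitz function $f_0$ on $\R^n$, $H\ge0$ almost everywhere on $M_0$, and the tangent cone at infinity exists and is convex.
\end{enumerate}
If $T>0$, there is a proper solution $\hat M_t$ on $(0,T)$ with initial data $\hat M_0$. Every proper solution with this initial data, on any interval $(0,\tau)$, satisfies $\tau\le T$ and coincides with $\hat M_t$.

In case {\rm(B)}, $M_t$ is an entire graph with Lipschitz constant at most that of $f_0$, and for each $\tau<T$ there is a constant $C$ such that $H^{-1}\le C(1+t^{-1/2})\,\omega(F)$ for $0<t\le\tau$.
\end{theorem}

\begin{remark}
In case (A), existence and the bound $\tau\le T$ are Theorems 1.2 and 1.3 of \cite{CD}; uniqueness is new. The competing solution need not be convex or graphical, and nothing is assumed about its curvature, speed or shape at infinity. Case (B) contains, after a rotation, all data in (A) whose tangent cone has interior. It allows cones with edges and flat faces, and it requires neither a rate of convergence in \eqref{finfty} nor a positive lower bound on $H$.
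\end{remark}

One would like to drop the convexity of the cone in (B) as well. Whether this is possible depends on the dimension.

\begin{theorem}\label{sharp}
\begin{enumerate}[{\rm(i)}]
\item Let $n=2$, and let $f_0\in C^{1,1}_{loc}(\R^2)$ be Lipschitz with $H\ge0$. If the limit \eqref{finfty} exists, it is convex. Hence Theorem \ref{main} applies.
\item For every $n\ge3$ there is a smooth Lipschitz function $f_0$ on $\R^n$ with $H>0$, for which the limit \eqref{finfty} exists and \eqref{T} gives $T>0$, but no proper solution with initial data $\epi f_0$ exists on any time interval.
\end{enumerate}
\end{theorem}

The limit \eqref{finfty} exists, by monotonicity, whenever $\epi f_0$ is star-shaped.

Non-compact IMCF in $\R^{n+1}$ was first studied by Daskalopoulos and Huisken \cite{DH}. They proved existence for graphs of superlinear growth with $H\la F-x_0,\nu\ra\ge\delta>0$. For linear growth they proved existence and uniqueness for convex graphs lying between two round cones of equal aperture, with two-sided bounds on $H\la F,e_{n+1}\ra$. Choi and Hung \cite{CH} extended \cite{CD} to singular convex data. Xu \cite{Xu} showed that every $C^{1,1}$ domain has a unique \emph{innermost} weak solution in the sense of \cite{HI1}. Weak solutions themselves are not unique, since they may jump to infinity at any time. For the mean curvature flow, uniqueness of convex entire graphs is due to Daskalopoulos and S\'aez \cite{DS}. We know of no earlier existence result for non-convex graphs of linear growth under the smooth IMCF.

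The proof of Theorem \ref{main} rests on two estimates. For $\alpha\in(0,1)$, call a set of the form
\[
W=\{x\in\R^{n+1}:\la x,e\ra\ge\alpha|\pi x|\}
\]
an \emph{$\alpha$-cone}, where $\pi$ is the orthogonal projection onto a subspace of dimension at least $3$ and $e$ is a unit vector in that subspace. The first estimate shows that convex solutions are outer barriers for all proper solutions.

\begin{theorem}\label{comp}
Let $\hat N_t$ and $\hat K_t$ be proper solutions on an interval containing $(0,\tau]$, with $\hat K_t$ convex and $\hat K_0\ne\emptyset$.
\begin{enumerate}[{\rm(i)}]
\item If $\hat N_0\subset\hat K_0$, then $\hat N_t\subset\hat K_t$ for $t\le\tau$.
\item Suppose $\hat K_\tau$ lies in an $\alpha$-cone. There are $\lambda_0,C_1>0$, depending only on $n,\alpha,\tau$, such that if $0<\lambda\le\lambda_0$ and $\dist(\cdot,\hat K_0)\le\lambda\omega$ on $\hat N_0$, then $\dist(\cdot,\hat K_t)\le C_1\lambda\omega$ on $\hat N_t$ for $t\le\tau$.
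\end{enumerate}
\end{theorem}

The second is a speed bound of the same form as \cite[Theorem 1.4]{CD}. There convexity enters through $|A|\le H$. We replace it by transversality and $C^0$ closeness to a convex solution.

\begin{theorem}\label{speed}
Given $\alpha,b\in(0,1)$, there are $\e,C>0$, depending only on $n,\alpha,b$, with the following property. Let $M_t$ and $K_t$, $0\le t\le\tau$, be smooth compact solutions, with $\hat K_t$ convex and $\hat K_\tau$ contained in an $\alpha$-cone. Suppose that for some vector field $X(x)=\sigma x+v$, with $\sigma\in\R$ and $v\in\R^{n+1}$,
\[
\dist(F,K_t)\le\e\,\omega(F),\qquad |X(F)|\le1,\qquad\la X(F),\nu\ra\ge b
\]
on $M_t$ for all $t\in[0,\tau]$. Then $H^{-1}\le C(1+t^{-1/2})\,\omega(F)$ on $M_t$.
\end{theorem}

\begin{remark}
Several devices come from earlier work. Multiplying $H$ by an ambient function is how the local upper bound for $H$ is proved in \cite{HI1,DH}. The weight of Lemma \ref{weight} is a variant of the function $|F|\cos(c\theta)$ in \cite{CD}. Subtracting a constant from $\la X,\nu\ra$ to gain a multiple of $|A|^2$ is in the spirit of \cite{EH2} and the appendix of \cite{CD}. Doubling of variables is standard \cite{CIL}.
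\end{remark}

\begin{remark}
We do not settle whether the Lipschitz condition in (B) can be removed. In particular, non-convex graphs of superlinear growth are not treated here. We also make no claim about solutions that are not properly embedded.
\end{remark}

The paper is organized as follows. Section \ref{s-prelim} collects the evolution equations and the results we quote. Theorems \ref{comp} and \ref{speed} are proved in Sections \ref{s-comp} and \ref{s-speed}. Section \ref{s-main} proves Theorem \ref{main} and Theorem \ref{sharp}(i). The appendix contains the compact approximation of the initial data and the example of Theorem \ref{sharp}(ii).

\section{Preliminaries}\label{s-prelim}

We use $D$ for Euclidean derivatives, and $\nabla,\Delta$ for derivatives on the evolving hypersurface. The trace of an ambient bilinear form over the tangent space is denoted by $\tr_M$. Along \eqref{imcf} set
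\[
\square=\p_t-H^{-2}\Delta,\qquad\cL=\square-H^{-2}|A|^2.
\]
The following identities are standard; see \cite[Section 2]{CD}. For $X(x)=\sigma x+v$ and an ambient function $u(x,t)$,
\begin{gather}
\cL H^{-1}=0,\qquad\cL\nu=0,\qquad\cL\la X(F),\nu\ra=0,\label{jacobi}\\
\square u=u_t+2H^{-1}\la Du,\nu\ra-H^{-2}\tr_MD^2u.\label{ambient}
\end{gather}
Dilations preserve solutions without changing time. The graph of $u(x,t)$, bounding its epigraph, solves the IMCF if and only if
\begin{equation}\label{graph}
u_t=-\frac1{\cM[u]},\qquad\cM[u]:=m^{ij}(Du)u_{ij}=\frac H{\sqrt{1+|Du|^2}}>0,
\end{equation}
where $m^{ij}(p)=(1+|p|^2)^{-1}\delta_{ij}-(1+|p|^2)^{-2}p_ip_j$.

We freely use the usual comparison principle: a compact solution that starts in the interior of $\hat N_0$ stays inside the proper solution $\hat N_t$. We also need the following known results.

\begin{prop}\label{known}
\begin{enumerate}[{\rm(a)}]
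\item {\rm(\cite{Ge1,Ur}, \cite[Proposition 1.3]{HI2})} A smooth closed embedded hypersurface with $H>0$ and $0<R_1\le\la F-p,\nu\ra\le|F-p|\le R_2$ has a smooth flow for all $t\ge0$, along which $R_1\le\la F-p,\nu\ra\le|F-p|\le R_2e^{t/n}$. Strict convexity is preserved {\rm(\cite[Appendix A.1]{CD})}.
\item {\rm(\cite[Proposition 2.11]{DH})} Every smooth compact solution satisfies
\[\sup_{M_t\cap B_{r/2}}H\le C_n\max\Big(\sup_{M_0\cap B_r}H,\ r^{-1}\Big).\]
\item {\rm(\cite[Theorems 1.2, 1.3 and their proofs]{CD})} Let $\hat K_0$ be a non-compact closed convex domain with $C^{1,1}_{loc}$ boundary that contains no line. Exhaust its interior by smooth strictly convex bodies, and let $\hat K_t$ be the closure of the union of their flows. Then $\hat K_t$ is a convex proper solution on $(0,T(\hat K_0))$ with initial data $\hat K_0$, and $\hat K_t=\R^{n+1}$ for $t>T(\hat K_0)$.
\end{enumerate}
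\end{prop}

By comparison, the solution in (c) is \emph{innermost}. That is, every proper solution with $\hat K_0\subset\hat N_0$ satisfies $\hat K_t\subset\hat N_t$, and so does not exist beyond $T(\hat K_0)$.

The next lemma is the conical barrier of \cite[Section 4]{CD}.

\begin{lemma}\label{confine}
Let $\hat K_0$ be convex as in {\rm(A)}, or a closed convex cone with interior and vertex $0$. Let $0<\tau<T(\hat K_0)$. Then, for some $\alpha\in(0,1)$, a translate of an $\alpha$-cone contains up to time $\tau$ every compact solution that starts in $\inter\hat K_0$. If $\hat K_0$ is a cone, no translation is needed.
\end{lemma}

\begin{proof}
Write $\hat K_0=\R^k\times\hat K'$, where $\hat K'$ contains no line. Since $T>0$, we have $k\le n-2$ and $T(\hat K')=T(\hat K_0)$. The link of $\hat K'$ lies in an open hemisphere of $\Sp^{n-k}$. By \cite[Claim 4.1]{CD} it is enclosed by a smooth strictly convex hypersurface of area less than $e^{-\tau}|\Sp^{n-k-1}|$. By \cite{Ge2,MS}, the IMCF of this hypersurface in the sphere remains smooth and strictly convex beyond time $\tau$, so it stays in an open hemisphere. The products of $\R^k$ with the cones over this flow solve the IMCF away from their edge, and a smooth hypersurface cannot touch the edge from inside. After a translation they are therefore outer barriers.
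\end{proof}

\begin{lemma}\label{weight}
Let $W$ be an $\alpha$-cone and $a=\alpha/(16n)$. There is a smooth function $\psi$ on $\R^{n+1}$ such that
\begin{equation}\label{psi}
|\psi|\le\omega,\qquad|D\psi|\le1,\qquad\psi\ge2a\omega-2\dist(\cdot,W),
\end{equation}
and such that along every solution
\begin{equation}\label{boxpsi}
H^2\square\psi\ge a\,\omega^{-1}-2H.
\end{equation}
\end{lemma}

\begin{proof}
Take
\[
\psi(x)=\tfrac14\Big(\la x,e\ra+\alpha-\alpha\,\omega(\pi x)+\frac\alpha{2n}\,\omega(x)\Big).
\]
The first two bounds are clear. On $W$ we have $\psi\ge2a\omega$, and the third bound follows because $\psi$ and $2a\omega$ are $1$-Lipschitz. The Hessian of $\omega\circ\pi$ is nonnegative, and at least two of its eigenvalues equal $1/\omega(\pi x)$. Hence its trace over any hyperplane is at least $1/\omega(x)$. The trace of $D^2\omega$ over a hyperplane is at most $n/\omega$. So $\tr_MD^2\psi\le-\alpha/(8\omega)$, and \eqref{ambient} gives \eqref{boxpsi}.
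\end{proof}

\section{Comparison with convex solutions}\label{s-comp}

The operator $\square$ is far from uniformly parabolic, because $H$ may be arbitrarily small near infinity. Nevertheless, it obeys a maximum principle for functions of linear growth. The idea is to maximize $H\phi$ rather than $\phi$: at a point where $H\phi$ is not small, $H^{-1}$ is controlled by $\omega$.

\begin{lemma}\label{mp}
Let $\hat N_t$ be a proper solution on an interval containing $(0,\tau]$. Let $\phi$ be continuous on $\R^{n+1}\times(0,\tau]$ and smooth on $\{\phi>0\}$. Suppose that at the points of $N_t$ where $\phi>0$,
\[
\phi\le C_0\,\omega,\qquad|D\phi|\le C_0,\qquad\square\phi\le C_0\phi.
\]
Suppose also that for each $R$ we have $\phi\le0$ on $N_t\cap B_R$ for all small $t$. Then $\phi\le0$ on $N_t$ for all $t\le\tau$.
\end{lemma}

\begin{proof}
For $\e\in(0,1)$ choose $\zeta\in C_c^\infty(\R^{n+1})$ with $0\le\zeta\le1$, $\zeta=1$ on $B_{1/\e}$, and $\omega|D\zeta|+\omega^2|D^2\zeta|\le\e$. A slowly varying function of $\ln\omega$ will do. Put $Q=H\zeta\phi$. The evolution equation of $H$ gives
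\[
\square Q=H\square(\zeta\phi)-\frac{|A|^2}{H^2}Q-\frac2{H^3}\la\nabla H,\nabla Q\ra.
\]
If $Q$ is positive somewhere, then $e^{-(C_0+1)t}Q$ attains a positive maximum at a positive time, by properness and the initial condition. At that point, by \eqref{ambient},
\begin{align*}
(C_0+1)Q\le\square Q&\le H\zeta\,\square\phi+H\phi\,\square\zeta-\frac2H\la\nabla\zeta,\nabla\phi\ra\\
&\le C_0Q+2C_0\e+\frac{(n+2)C_0\e}{H\omega}.
\end{align*}
Moreover $(H\omega)^{-1}=\zeta\phi/(Q\omega)\le C_0/Q$. Hence $Q\le C\e(1+Q^{-1})$, and so $Q\le C\sqrt\e$ at the maximum, with $C=C(n,C_0)$. It follows that $H\phi\le Ce^{(C_0+1)\tau}\sqrt\e$ on $N_t\cap B_{1/\e}$. Let $\e\to0$.
\end{proof}

\begin{lemma}\label{dist}
Let $\hat K_t$ be a convex proper solution and $d(x,t)=\dist(x,\hat K_t)$. Along any solution, $\square d\le d$ wherever $d>0$.
\end{lemma}

\begin{proof}
The function $d$ is smooth where it is positive. Let $\kappa_i\ge0$ be the principal curvatures of $K_t$ at the nearest point, and $H_K=\sum\kappa_i$. Then $d_t=-1/H_K$, and $D^2d$ has the eigenvalue $0$ in the direction $Dd$ and the eigenvalues $\kappa_i/(1+d\kappa_i)$ in the orthogonal directions. Their sum $\tilde H$ satisfies $\tilde H\ge H_K/(1+dH_K)$. With $c=\la Dd,\nu\ra$ we have $D^2d(\nu,\nu)\le(1-c^2)\tilde H$, so $\tr_MD^2d\ge c^2\tilde H$. Completing the square in \eqref{ambient},
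\[
\square d\le-\frac1{H_K}+\frac{2c}H-\frac{c^2\tilde H}{H^2}\le-\frac1{H_K}+\frac1{\tilde H}\le d.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{comp}]
We use three simple facts. The function $d$ is nonincreasing in $t$. Each neighborhood of $\hat N_0\cap\bar B_R$ contains $\hat N_t\cap\bar B_R$ for small $t$. And each point of $\hat N_t\setminus\hat N_0$ lies on $N_s$ for some $s\in(0,t]$.

(i) For $\delta>0$, the function $\phi=d-\delta e^t$ satisfies the hypotheses of Lemma \ref{mp}, by Lemma \ref{dist}. So $d\le\delta e^\tau$ on $N_t$, and hence on $\hat N_t$. Let $\delta\to0$.

(ii) Let $a$ and $\psi$ be as in Lemma \ref{weight}. Set
\[
\Lambda=2+\frac1{2a^2},\qquad\lambda_0=\frac{a^3}2e^{-\Lambda\tau},\qquad\mu(t)=\frac{2\lambda}ae^{\Lambda t}\le a^2,\qquad\phi=d-\mu\psi.
\]
Since $\psi>0$ on $\hat K_t$, we have $d>0$ wherever $\phi>0$. By \eqref{boxpsi}, $\square\psi\ge-\omega/a$, and by \eqref{psi}, $2a\omega\le\psi+2d$. Therefore
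\[
\square\phi\le d-\Lambda\mu\psi+\frac{\mu\omega}a\le\Big(1+\frac\mu{a^2}\Big)d-2\mu\psi\le2\phi.
\]
On $\hat N_0$ we have $\psi\ge(2a-2\lambda)\omega\ge a\omega$, so $d(\cdot,0)-\mu(0)\psi\le-\lambda\omega<0$ there. This gives the initial condition of Lemma \ref{mp}. We conclude that $d\le\mu(\tau)\omega$ on $N_t$, and hence on $\hat N_t$.
\end{proof}

\section{$L^\infty$ bound of $(H\omega)^{-1}$}\label{s-speed}

Since $\cL H^{-1}=0$, we look for a strict supersolution of $\cL$ comparable to $\omega$. In the convex case $\psi$ itself works. In general we must absorb the term $|A|^2\psi$, and we do so by multiplying $\psi$ by a concave function of $\nu$. This creates a cross term of size $|A|$, which we handle with a supporting hyperplane of $\hat K_t$. If $M_t$ is nearly parallel to the hyperplane, the function of $\nu$ can be made very concave at little cost. If not, the height above the hyperplane has a large gradient, and its square root is very superharmonic.

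\begin{proof}[Proof of Theorem \ref{speed}]
Let $a$ and $\psi$ be as in Lemma \ref{weight}. Choose $\eta=\eta(a,b)>0$ so small that
\begin{equation}\label{eta}
\eta\le\frac b{16},\qquad28\eta^2\le\eta^{5/4},\qquad12\eta^{1/4}\le\frac{a^2b}8,\qquad\frac{\eta^{-1/2}}{1024}\ge\frac{16}b.
\end{equation}
Put $\delta=\eta^{5/4}$ and $\e=a\eta^2$. By Lemma \ref{weight}, on $M_t$ we have
\begin{equation}\label{onM}
a\omega\le\psi\le\omega,\qquad\dist(F,K_t)\le\eta^2\psi,\qquad H^2\square\psi\ge\frac{a^2}\psi-2H.
\end{equation}

Let $\mathcal A_t$ be the set of affine functions $\ell$ with $|D\ell|=1$ that are nonnegative on $\hat K_t$. This set decreases as $t$ increases. For $\ell\in\mathcal A_t$ define, on $M_t$,
\begin{gather*}
z_\ell=\frac\ell\psi+2\eta^2,\qquad h_\ell(\xi)=\big((1+\delta^2)|\xi|^2-\la\xi,D\ell\ra^2\big)^{1/2},\\
\chi_\ell=\la X,\nu\ra-\frac b2-\eta h_\ell(\nu),\qquad\Psi_\ell=\psi\,\big(\chi_\ell+\sqrt{z_\ell}\big).
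\end{gather*}
By \eqref{onM}, $z_\ell\ge\eta^2$ for every $\ell\in\mathcal A_t$, and at each point some $\ell\in\mathcal A_t$ has $z_\ell\le3\eta^2$. Also $0<h_\ell(\nu)\le2$ and $b/4\le\chi_\ell\le1$. Consider
\[
Z=\sqrt{\frac t{1+t}}\ \frac1{H\Psi_\ell},\qquad p\in M^n,\quad t\in[0,\tau],\quad\ell\in\mathcal A_t.
\]
At each point some $\ell$ has $\Psi_\ell\le2\omega$, so it suffices to bound $Z$ by a constant depending only on $a$ and $b$.

The constraint $\ell\in\mathcal A_t$ is closed, and $Z\to0$ as the constant term of $\ell$ tends to infinity. So $Z$ attains its maximum at some $(p_0,t_0,\ell)$ with $t_0>0$. We fix this $\ell$ and drop it from the notation. It minimizes $\Psi_\ell(p_0,t_0)$ over $\mathcal A_{t_0}$, and any two of the functions $\chi_\ell$ differ by at most $2\eta$. Hence
\begin{equation}\label{zsmall}
\eta\le\sqrt z\le\sqrt3\,\eta+2\eta\le4\eta\qquad\text{at }(p_0,t_0).
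\end{equation}
Since $\ell\in\mathcal A_t$ for all $t\le t_0$, the point $(p_0,t_0)$ is also a maximum of $Z(\cdot,\cdot,\ell)$ on $M^n\times[0,t_0]$. Using $\cL H^{-1}=0$ we obtain
\begin{equation}\label{atmax}
\cL\Psi\le\frac\Psi{2t_0}\le\frac\psi{t_0}.
\end{equation}

We now bound $\cL\Psi$ from below at $(p_0,t_0)$. Put $s=|\nabla\ell|$, so that $h(\nu)^2=\delta^2+s^2$. We can write $h(\xi)=|B\xi|$, where $B$ is symmetric with the simple eigenvalue $\delta$ and all other eigenvalues at least $1$. For a unit tangent vector $e$ this gives
\[
D^2h|_\nu(e,e)=\frac{|Be\wedge B\nu|^2}{h^3}\ge\frac{\delta^2}{h^3}.
\]
Since $h$ is homogeneous of degree one and $\cL\nu=0$, in principal directions we have $H^2\cL h(\nu)=-\sum\kappa_i^2D^2h(e_i,e_i)$. Together with \eqref{jacobi} this yields
\[
H^2\cL\chi\ge\Big(\frac b2+\frac{\eta\delta^2}{h^3}\Big)|A|^2,\qquad|\nabla\chi|\le(1+2\eta)|A|\le2|A|.
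\]
By the product rule and \eqref{onM},
\begin{equation}\label{first}
H^2\cL(\psi\chi)\ge\frac{a^2b}{4\psi}-2H+\Big(\frac b2+\frac{\eta\delta^2}{h^3}\Big)\psi|A|^2-4|A|.
\end{equation}
Next, $G=\psi\sqrt z$ is the geometric mean of $\psi$ and $\ell+2\eta^2\psi$. Hence
\[
H^2\square G=\frac{\sqrt z}2H^2\square\psi+\frac1{2\sqrt z}H^2\square(\ell+2\eta^2\psi)+\frac{|\nabla\ell-(z-2\eta^2)\nabla\psi|^2}{4z^{3/2}\psi}.
\]
We have $H^2\square\ell\ge-2H$ by \eqref{ambient}, and $G\le4\eta\psi\le b\psi/4$ by \eqref{zsmall}. Adding this to \eqref{first} and using \eqref{zsmall} again, we find
\[
H^2\cL\Psi\ge\frac{a^2b}{4\psi}-CH+E,\qquad E=\Big(\frac b4+\frac{\eta\delta^2}{h^3}\Big)\psi|A|^2-4|A|+\frac{(s-14\eta^2)_+^2}{256\,\eta^3\psi}.
\]
If $s\le\delta$, then $h^3\le3\delta^3$, and
\[
E\ge\tfrac13\eta^{-1/4}\psi|A|^2-4|A|\ge-\frac{12\eta^{1/4}}\psi\ge-\frac{a^2b}{8\psi}.
\]
If $s>\delta$, then $s-14\eta^2\ge\delta/2$, and
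\[
E\ge-\frac{16}{b\psi}+\frac{\eta^{-1/2}}{1024\,\psi}\ge0.
\]
In both cases \eqref{atmax} gives
\[
\frac{a^2b}8\,\frac1{(H\psi)^2}\le\frac C{H\psi}+\frac1{t_0}.
\]
Thus $(H\psi)^{-1}\le C(1+t_0^{-1/2})$ at $(p_0,t_0)$. Since $\Psi\ge b\psi/4$, we conclude that $Z\le C$.
\end{proof}

\section{Long time existence and uniqueness}\label{s-main}

We first treat case (A). In case (B) we then construct the solution as a limit of compact ones, show that every solution agrees with it to leading order at infinity, and deduce uniqueness by doubling variables.

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(A)}]
By \cite[Theorems 1.2 and 1.3]{CD} there is a convex proper solution $\hat M_t$ on $(0,T)$, and no solution exists longer. Let $\hat N_t$ be any proper solution with the same initial data, defined on $(0,\tau]$ with $\tau<T$. Theorem \ref{comp}(i) gives $\hat N_t\subset\hat M_t$. If $\hat M_0$ contains no line, then $\hat M_t$ is innermost and the reverse inclusion holds too.

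Otherwise write $\hat M_0=\R^k\times\hat M_0'$, where $\hat M_0'$ contains no line, and let $v$ be a unit vector in the tangent cone of $\hat M_0'$ at infinity. Translate so that Lemma \ref{confine} holds for $\hat M_0$ with an $\alpha$-cone $W$. For $\lambda>0$ the set
\[
\hat K_0=\{(y,\,x+\lambda\omega(y)v):y\in\R^k,\ x\in\hat M_0'\}\subset\hat M_0
\]
is convex, has $C^{1,1}_{loc}$ boundary and contains no line. Moreover $\dist(\cdot,\hat K_0)\le\lambda\omega$ on $\hat M_0$. Its innermost solution $\hat K_t$ lies in $\hat M_t$, so it exists on $(0,T)$. For $t\le\tau$ it also lies in $W$ and in $\hat N_t$. By Theorem \ref{comp}(ii), $\dist(\cdot,\hat N_t)\le C_1\lambda\omega$ on $\hat M_t$ for all small $\lambda$. Hence $\hat M_t\subset\hat N_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} in case {\rm(B)}]
Write points as $x=(x',x_{n+1})$, and let $L\ge1$ be a Lipschitz constant for $f_0$. The convergence in \eqref{finfty} is locally uniform. So for any $\lambda>0$, after shrinking $\hat M_0$ by a large factor, we have
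\begin{equation}\label{close}
|f_0-f_\infty|\le\lambda\omega\quad\text{on }\R^n.
\end{equation}
This dilation changes neither $L$ nor $\hat C_0$.

\medskip\noindent\emph{Step 1: existence.}
Fix $0<\tau<T$. Let $W$ be the $\alpha$-cone given by Lemma \ref{confine} for $\hat C_0$, and put $b=(60Le^{\tau/n})^{-1}$. Let $\lambda_0,C_1$ and $\e$ be the constants of Theorems \ref{comp} and \ref{speed}. Arrange \eqref{close} with $\lambda\le1/9$, $13\lambda\le\lambda_0$ and $13C_1\lambda\le\e$.

Let $\hat K_0^R\subset\hat M_0^R$ be the compact domains of Lemma \ref{approx}. By Proposition \ref{known}(a) their flows $\hat K_t^R\subset\hat M_t^R$ exist for all time. For $t\le\tau$ the vector field
\[
X_R(x)=\frac{x-5LR\,e_{n+1}}{15LRe^{\tau/n}}
\]
satisfies $|X_R|\le1$ and $\la X_R,\nu\ra\ge b$ on $M_t^R$. The sets $\hat K_t^R$ are convex and lie in $W$, so Theorem \ref{comp}(ii) gives $\dist(\cdot,K_t^R)\le\e\omega$ on $M_t^R$. Theorem \ref{speed} now yields
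\begin{equation}\label{speedR}
H^{-1}\le C(1+t^{-1/2})\,\omega\quad\text{on }M_t^R,\quad0<t\le\tau,
\end{equation}
with $C$ independent of $R$. By Proposition \ref{known}(b), $H$ is also bounded above on each fixed ball, uniformly for large $R$.

As $R\to\infty$, $X_R$ converges locally uniformly to $-\frac13e^{-\tau/n}e_{n+1}$. So on each fixed ball, $\la-e_{n+1},\nu\ra\ge c(L,\tau)>0$ for large $R$. The bound \eqref{speedR} is integrable in time, so a point that starts near the origin stays in a fixed ball. Consequently, on larger and larger balls, $\hat M_t^R$ is the epigraph of a solution $f^R$ of \eqref{graph} with
\[
|f^R|\le C\omega,\qquad|Df^R|\le C,\qquad|f^R_t|\le C(1+t^{-1/2})\omega.
\]
On compact subsets of $\R^n\times(0,\tau]$, $\cM[f^R]$ lies between positive constants independent of $R$.

Higher estimates now follow from standard theory. Since $H$ and $Df^R$ are bounded, \cite[Theorem 13.1]{GT} gives a local H\"older bound for $Df^R$ in space. The bound on $f_t^R$ extends it to time by interpolation. Extend $-1/s$ from the range of $\cM[f^R]$ to a concave function whose derivative lies between positive constants. Then \eqref{graph} is a uniformly parabolic equation, concave in $D^2f^R$, with H\"older coefficients. The Evans--Krylov and Schauder estimates \cite{W} give local bounds on all derivatives.

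A subsequence therefore converges to a smooth solution $f$ of \eqref{graph} on $\R^n\times(0,\tau]$. It satisfies \eqref{speedR}, and $f(\cdot,t)\to f_0$ locally uniformly as $t\to0$. Thus $\hat M_t=\epi f(\cdot,t)$ is a proper solution. As $\hat M_0^R\subset\inter\hat M_0$, comparison gives
\begin{equation}\label{inner}
\hat M_t\subset\hat N_t\quad\text{for every proper solution with }\hat M_0\subset\hat N_0.
\end{equation}
In particular, once the dilation is undone, the solutions for different $\tau$ agree. They define $\hat M_t$ on $(0,T)$. If $\hat M_0+v\subset\hat M_0$, then \eqref{inner} gives $\hat M_t+v\subset\hat M_t$. Hence the Lipschitz constant does not increase.

\medskip\noindent\emph{Step 2: the maximal time and the behavior at infinity.}
Let $\hat N_t$ be any proper solution with initial data $\hat M_0$. For small $\lambda$, normalize as in \eqref{close} and put
\[
\hat K_0=\epi(f_\infty+3\lambda\omega)+\bar B_{\lambda/(3L)}.
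\]
This is a convex $C^{1,1}$ domain that contains no line. It lies in $\hat M_0\cap\hat C_0$, and $\dist(\cdot,\hat K_0)\le4\lambda\omega$ on $\hat M_0$. Its tangent cone at infinity is the epigraph of $f_\infty+3\lambda|x'|$. The area of a link is $n$ times the area of its cone in the unit ball, so $T(\hat K_0)\to T$ as $\lambda\to0$ by dominated convergence. By Proposition \ref{known}(c), $\hat N_t$ does not exist beyond $T$. This includes the case $T=0$.

Now let $\tau<T$ lie in the interval of existence of $\hat N_t$, and let $W$ be as in Step 1. For small $\lambda$, the innermost solution $\hat K_t$ exists on $(0,\tau]$ and lies in $W\cap\hat M_t$. Theorem \ref{comp}(ii) gives $\dist(\cdot,\hat M_t)\le4C_1\lambda\omega$ on $\hat N_t$, where $C_1$ is independent of $\lambda$. Undo the dilation and recall that $|Df|\le L$ and $|f|\le C\omega$. We find that for every $\beta>0$ there is $C_\beta$ with
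\begin{equation}\label{gap}
f(y',t)-y_{n+1}\le\beta\,\omega(y')+C_\beta\qquad\text{for all }y\in\hat N_t,\ t\le\tau.
\end{equation}

\medskip\noindent\emph{Step 3: uniqueness.}
Fix $\delta\in(0,\tau)$ and let $u(x,t)=f(x,t+\delta)$ for $x\in\R^n$ and $0\le t\le\tau-\delta$. By \eqref{speedR}, $\cM[u]\ge(\Lambda\omega)^{-1}$ for some $\Lambda$. Let $\e=\e(t)=\e_0e^{\kappa t}$, where $\kappa$ will depend only on $n,L,\Lambda$, and $\e_0$ is small. For $x\in\R^n$ and $y\in\hat N_t$ define
\[
\Phi=u(x,t)-y_{n+1}-\Theta(x,y',t),\qquad\Theta=\frac{|x-y'|^2}{2\e\,\omega(y')}+(L^2+1)\,\e\,\omega(y').
\]
We claim that $\Phi<0$. Since $|Du|\le L$,
\[
\Phi\le u(y',t)-y_{n+1}-\e\,\omega(y').
\]
As $u\le f$, \eqref{gap} shows that the set $\{\Phi\ge0\}$ is bounded. It is empty for small $t$, because $\hat N_0\subset\epi u(\cdot,0)$. So if the claim fails, there is a first time $t_0>0$ at which $\max\Phi=0$, attained at some $(x,y)$.

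The set $\hat N_{t_0}$ lies above the graph of $u(x,t_0)-\Theta(x,\cdot,t_0)$ and touches it at $y$. Near $(y,t_0)$ the solution $N_t$ is therefore the graph of a solution $v$ of \eqref{graph}. The function $u(x,t)-v(y',t)-\Theta$ has a local maximum, over $t\le t_0$, at this point. Write $\omega=\omega(y')$, $p=Du(x)$ and $q=Dv(y')$, and assume $L\e\le1$. The first order conditions give
\[
x-y'=\e\omega p,\qquad q-p=\big(\tfrac12|p|^2-L^2-1\big)\e\,D\omega,
\]
and
\begin{equation}\label{time}
u_t-v_t\ge\Theta_t=\kappa\e\omega\big(L^2+1-\tfrac12|p|^2\big)\ge\kappa\e\omega.
\end{equation}
Since $0\le D^2\omega\le I/\omega$, the second order condition gives, for all $\xi,\xi'\in\R^n$,
\[
D^2u(\xi,\xi)-D^2v(\xi',\xi')\le\frac{\big|\xi-\xi'-\e\la D\omega,\xi'\ra p\big|^2}{\e\omega}+\frac{(L^2+1)\e|\xi'|^2}\omega.
\]
Take for $\xi$ and $\xi'$ corresponding columns of the square roots of the matrices $m^{ij}(p)$ and $m^{ij}(q)$. These differ by $O(\e)$. Summing over the columns,
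\[
\cM[u]-\cM[v]\le C_2\,\e/\omega,\qquad C_2=C_2(n,L).
\]
Now $\omega(x)\le2\omega$, so $\cM[u]\ge(2\Lambda\omega)^{-1}$. For small $\e$ it follows that $\cM[v]\ge(4\Lambda\omega)^{-1}$. Hence
\[
u_t-v_t=\frac{\cM[u]-\cM[v]}{\cM[u]\,\cM[v]}\le8\Lambda^2C_2\,\e\omega.
\]
This contradicts \eqref{time} if $\kappa>8\Lambda^2C_2$, and the claim follows.

Taking $x=y'$ and letting $\e_0\to0$, we get $\hat N_t\subset\hat M_{t+\delta}$. Letting $\delta\to0$ and using \eqref{inner}, we get $\hat N_t=\hat M_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(i)}]
By the first step in the proof of Lemma \ref{approx}, $f_0$ is a locally uniform limit of smooth functions with $\cM>0$, and hence so is $f_\infty$. Thus every smooth function $\varphi$ that touches $f_\infty$ from above has $\cM[\varphi]\ge0$ at the contact point.

Suppose the restriction of $f_\infty$ to a line missing the origin is not convex. Then it is touched from above by a function with negative second derivative. The extension $\varphi$ of this function that is homogeneous of degree one touches $f_\infty$ from above. Since $n=2$, its Hessian is negative semidefinite of rank one, so $\cM[\varphi]<0$. This is a contradiction. Hence $f_\infty$ is convex on all such lines, and by continuity it is convex.
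\end{proof}

\appendix
\section{Appendix}

\subsection{Compact approximation of mean convex graphs}

\begin{lemma}\label{approx}
Let $f_0$ be as in {\rm(B)}, with Lipschitz constant $L\ge1$, and suppose \eqref{close} holds with $\lambda\le1/9$. For large $R$ let $p_R=5LR\,e_{n+1}$. There are smooth compact domains $\hat K_0^R\subset\inter\hat M_0^R$ and $\hat M_0^R\subset\inter\hat M_0$ with the following properties.
\begin{enumerate}[{\rm(i)}]
\item On $M_0^R$ we have $H>0$, $\la F-p_R,\nu\ra\ge R/4$ and $|F-p_R|\le15LR$.
\item $\hat M_0^R\to\hat M_0$ locally uniformly, and on each fixed ball the curvature of $M_0^R$ is bounded independently of $R$.
\item $\hat K_0^R$ is strictly convex and lies in $\inter\hat C_0$, and $\dist(\cdot,\hat K_0^R)\le13\lambda\omega$ on $\hat M_0^R$.
\end{enumerate}
\end{lemma}

\begin{proof}
First we smooth $f_0$. Its mollification $f_\delta$ at scale $\delta$ satisfies $\cM[f_\delta]\ge-C_R\delta$ on $B_{2R}$, because $D^2f_0$ is locally bounded. Put $\tilde f=f_\delta+\sigma e^{\kappa x_1}+1/(2R)$. As long as $|D\tilde f|\le2L$,
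\[
\cM[\tilde f]\ge-C_R\delta+\sigma e^{\kappa x_1}\big(c(L)\kappa^2-C_R\kappa\big)\quad\text{on }B_{2R}.
\]
Choose $\kappa$ large, then $\sigma>0$ small, then $\delta$ small. On $B_{2R}$ we obtain
\[
\cM[\tilde f]>0,\qquad f_0<\tilde f<f_0+1/R,\qquad|D\tilde f|\le2L,\qquad|D^2\tilde f-D^2f_\delta|\le1.
\]

Next we cut off. Let
\[
\rho_1=\tilde f(x')-x_{n+1},\qquad\rho_2=\frac{|x'|^2}{R^2}+\frac{x_{n+1}^2}{(10LR)^2}-1,\qquad E=\{\rho_2\le0\}.
\]
On $E$ we have $|x-p_R|\le15LR$. On $\p E$ we have $\la x-p_R,\nu\ra\ge R/2$, since $B_{R/2}(p_R)\subset E$. On the graph of $\tilde f$ over $B_R$,
\[
\la x-p_R,\nu\ra=\frac{5LR-\tilde f+\la x',D\tilde f\ra}{\sqrt{1+|D\tilde f|^2}}\ge\frac{LR}{3L}=\frac R3.
\]
Define $\hat M_0^R=\{U\le1\}$, where $U=e^{N\rho_1}+e^{N\rho_2}$ and $N=N(R)$ is large. As $N\to\infty$, the normals of $\{U=1\}$ accumulate only at normalized nonnegative combinations of the two normals above. So $M_0^R$ is smooth and $\la F-p_R,\nu\ra\ge R/4$. For any hyperplane $\Pi$,
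\[
\tr_\Pi D^2U=N\sum_{i=1}^2e^{N\rho_i}\big(\tr_\Pi D^2\rho_i+N|D\rho_i|_\Pi|^2\big).
\]
We have $\tr_\Pi D^2\rho_i>0$ whenever $D\rho_i$ vanishes on $\Pi$. By compactness, both brackets are positive on $E$ for large $N$, and hence $H>0$. In $\{\rho_2\le-1/2\}$ the hypersurface converges in $C^2$ to the graph of $\tilde f$ as $N\to\infty$. This gives (i) and (ii).

Finally, let $k=f_\infty+2\lambda\omega$. This function is convex, and $k>\tilde f$ on $B_{2R}$ if $R>1/\lambda$. The function $k(x')-x_{n+1}$ is at most $3\lambda\omega(x)$ for $x\in\hat M_0\cap E$, and at most $-4LR$ at $p_R$. Move such a point $x$ toward $p_R$ by the fraction $3\lambda\omega(x)/(4LR)\le1$ of their distance. By convexity it lands in $E\cap\epi k$, and it has moved by at most $12\lambda\omega(x)$. Let $\hat K_0^R$ be a smooth strictly convex body in the interior of $E\cap\epi k$, within Hausdorff distance $\lambda$ of it. It lies in $\inter\hat M_0^R$ for large $N$, and (iii) holds.
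\end{proof}

\subsection{A mean convex graph with no solution}

The example is asymptotic to a cone that contains an unstable piece of the Clifford torus in its link.

\begin{proof}[Proof of Theorem \ref{sharp}{\rm(ii)}]
Let $n=3$ first. The minimal cone $x_1^2+x_2^2=x_3^2+x_4^2$ is parametrized by
\[
Y=\frac r{\sqrt2}(\cos\theta,\sin\theta,\sin\beta,\cos\beta).
\]
On functions of $(r,\beta)$, its Jacobi operator $\Delta+|A|^2$ is
\[
J=\p_r^2+\frac2r\p_r+\frac2{r^2}(\p_\beta^2+1).
\]
Let $\beta_1=2\pi/5$ and $c=\cos\beta_1/\sqrt{1+\sin^2\beta_1}$, and define on $\R^3$
\[
f_\infty(x)=\max\Big\{\sqrt{(x_1^2+x_2^2-x_3^2)_+},\ c|x|\Big\}.
\]
Its graph consists of the piece $|\beta|\le\beta_1$ of the minimal cone and two pieces of a round convex cone. So $f_\infty$ is Lipschitz and satisfies $\cM\ge0$ in the viscosity sense. The link has area at most
\[
2\pi\beta_1+4\pi\Big(1-\frac{\sin\beta_1}{\sqrt{1+\sin^2\beta_1}}\Big)<7.9+4<4\pi,
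\]
so $T>0$.

Let $f_0$ be the time-one slice of the graphical mean curvature flow starting from $f_\infty$ \cite{EH1,EH2}. It is smooth and Lipschitz. Since $f_\infty$ is a stationary subsolution, the comparison principle shows that this flow is nondecreasing in time. The strong maximum principle then gives $H>0$. Comparison with shrinking spheres gives $f_\infty\le f_0\le f_\infty+C$. Put $\hat M_0=\epi f_0$ and $\hat C_0=\epi f_\infty$, and suppose that $\hat N_t$ is a proper solution with initial data $\hat M_0$.

Let $\beta_0=3\pi/8<\beta_1$, $\gamma=0.99$, and $\varphi(\beta)=\cos\frac{7\beta}5-\cos\frac{7\beta_0}5$. Then $\varphi>0$ for $|\beta|<\beta_0$, $\varphi(\pm\beta_0)=0$, and $\cos\frac{7\beta_0}5<0$. For $|\beta|\le\beta_0$,
\[
r^{2-\gamma}J(r^\gamma\varphi)=\Big(2+\gamma+\gamma^2-\frac{98}{25}\Big)\varphi-\frac{98}{25}\cos\frac{7\beta_0}5\ge c'>0.
\]
With $\nu$ the downward normal of the cone, let
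\[
\Sigma=\{Y+r^\gamma\varphi(\beta)\,\nu:\ |\beta|\le\beta_0,\ r\ge r_0\}.
\]
Its mean curvature is $-J(r^\gamma\varphi)+O(r^{2\gamma-3})$. So for large $r_0$, $\Sigma$ is a graph with $H<0$. Its boundary lies on $\p\hat C_0$ except for a compact part. Hence there is $s_0>C$ such that $\p\Sigma+se_4\subset\inter\hat M_0$ for all $s\ge s_0$.

Fix $t>0$. Each point $Y$ with $|\beta|\le\beta_0$ is touched by a ball of radius $c''r$ contained in $\hat C_0$. The translate of this ball by $se_4$ lies in $\inter\hat M_0$, and under the flow its radius grows by the factor $e^{t/3}$. Since $\gamma<1$, there is $r(t)$ such that the part $r\ge r(t)$ of $\Sigma+se_4$ lies in $\inter\hat N_t$ for all $s\ge s_0$. The remaining part is compact, and it lies in $\inter\hat M_0$ for large $s$.

Now decrease $s$ to $s_0$. A first contact with $N_t$ would occur at an interior point of $\Sigma+se_4$, from inside $\hat N_t$. There the mean curvature of $\Sigma$ would be at least that of $N_t$, which is impossible. Thus $\Sigma+s_0e_4\subset\hat N_t$ for all $t>0$, and so $\Sigma+s_0e_4\subset\hat M_0\subset\hat C_0$. But along $\beta=0$ the distance from $\Sigma$ to $\hat C_0$ tends to infinity. This is a contradiction.

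For $n>3$, let $f_0$ be independent of the extra variables $y\in\R^{n-3}$. The value of $T$ is unchanged. For fixed $t$, repeat the argument with $\Sigma\times\R^{n-3}$ raised by $\e\,\omega(y)$. Contact is then confined to a compact set on which $r\le r(t)$, and there the mean curvature is still negative for small $\e$. Letting $\e\to0$ gives the same contradiction.
\end{proof}

\end{document}
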